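\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\OHam}{\overline{\mathrm{Ham}}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hameo}{\mathrm{Hameo}}
\newcommand{\FHomeo}{\mathrm{FHomeo}}

\title{A short proof of Buhovsky's theorem\\ on finite energy homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buhovsky constructed homeomorphisms of the two-sphere of any prescribed energy $E$ whose Hofer distance from every Hamiltonian diffeomorphism is at least $E$. We give a short proof of this theorem and show that such examples are generic. The same two lemmas yield a short proof of his isometric embedding of $l^\infty/c_0$ into the quotient of the finite energy group by the group of Oh and M\"uller.
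\end{abstract}

\section{Introduction}

Let $(S^2,\omega)$ be the sphere of area $1$, let $\Ham(S^2)$ be its group of Hamiltonian diffeomorphisms, and let $\OHam(S^2)$ be the $C^0$ closure of this group in $\Homeo(S^2)$. Fathi \cite{F} asked whether $\OHam(S^2)$ is simple. Oh and M\"uller \cite{OM} proposed a candidate $\Hameo(S^2)$ for a proper normal subgroup. Following the solution for the disc \cite{CHS-1}, the question was settled in \cite{CHS-2,PS}, where a normal subgroup $\FHomeo(S^2)\supset\Hameo(S^2)$ was shown to be proper. Other surfaces are treated in \cite{CHMSS}.

Buhovsky \cite{B} then proved that these two subgroups are different, in a sharp quantitative sense. Further normal subgroups have been found since \cite{CHMSS-2,MT}, but to our knowledge his proof is the only published one. The purpose of this note is to simplify it.

We begin with the definitions. For a function $F$ write $\|F\|=\max|F|$, and for $H:S^2\times[0,1]\to\R$ put $\|H\|_{(1,\infty)}=\int_0^1\|H_t\|\,dt$. Call $H$ \emph{normalized} if each $H_t$ has mean zero. The \emph{length} of a smooth Hamiltonian flow $(\phi_H^t)_{t\in[0,1]}$ is $\|H\|_{(1,\infty)}$, computed for its normalized generator. The Hofer norm $\|\phi\|_\rH$ is the infimum of the lengths of flows ending at $\phi$, and $d_\rH$ is the associated bi-invariant metric.

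\begin{definition}
For $\phi\in\OHam(S^2)$ set $\|\phi\|_\cH=\inf\liminf_k\|\phi_k\|_\rH$, the infimum being over all sequences $\phi_k\in\Ham(S^2)$ converging uniformly to $\phi$. The group $\FHomeo(S^2)$ consists of those $\phi$ with $\|\phi\|_\cH<\infty$. On it we put $d_\cH(\phi,\psi)=\|\phi^{-1}\psi\|_\cH$.
\end{definition}

\begin{definition}
The group $\Hameo(S^2)$ consists of the endpoints of those paths of homeomorphisms which are uniform limits of smooth flows $(\phi_{H_k}^t)$, where $H_k$ converges in $\|\cdot\|_{(1,\infty)}$ to a continuous function.
\end{definition}

Here is the main result, which is \cite[Theorem 1.4]{B}.

\begin{theorem}\label{thm:main}
Let $E>0$. There is a continuous path $(\varphi^t)_{t\in[0,1]}$ in $\Homeo(S^2)$ with the following properties.
\begin{enumerate}
\item[(1)] It is a uniform limit of smooth Hamiltonian flows of length at most $E$.
\item[(2)] If $\psi_k\in\Ham(S^2)$ converge uniformly to $\varphi^1$, then $\liminf_k d_\rH(\psi_k,\psi)\geqslant E$ for all $\psi\in\Ham(S^2)$.
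\end{enumerate}
Every smooth Hamiltonian flow of length at most $E$ can be uniformly approximated by such paths.
\end{theorem}

We shall prove a little more: among the paths satisfying (1), those satisfying (2) form a residual set. Property (1) gives $\varphi^1\in\FHomeo(S^2)$, and (2) says that $d_\cH(\varphi^1,\psi)\geqslant E$ for all $\psi\in\Ham(S^2)$. Since $\Ham(S^2)$ is $d_\cH$-dense in $\Hameo(S^2)$ (see Section \ref{sec:notation}), we get:

\begin{corollary}
The inclusion $\Hameo(S^2)\subset\FHomeo(S^2)$ is strict.
\end{corollary}

As in \cite{B}, the Floer-theoretic input is provided by the spectral estimators of Polterovich and Shelukhin \cite[Sections 2 and 5]{PS}. Let $z:S^2\to[0,1]$ be the height function, scaled so that the cap $\{z\leqslant a\}$ has area $a$. For each integer $m\geqslant3$ and each rational $B\in(\frac1{m+1},\frac1m)$ they construct a function $c_{m,B}:\Ham(S^2)\to\R$, denoted there by $c^0_{m,B}$. We use only three of its properties.
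\begin{enumerate}
\item \emph{(Hofer bound)} $|c_{m,B}(\phi)|\leqslant\|\phi\|_\rH$.
\item \emph{(Lagrangian control)} Let $C=(1-2B)/(m-1)$. If $F\in C^\infty(S^2)$ has mean zero and equals a constant $b_i$ on the circle $\{z=B+iC\}$ for each $0\leqslant i<m$, then $c_{m,B}(\phi_F^1)=\frac1m\sum_i b_i$.
\item \emph{($C^0$-continuity)} Each difference $c_{m,B}-c_{m,B'}$ extends to a $C^0$-continuous function on $\OHam(S^2)$.
\end{enumerate}

The proof in \cite{B} perturbs a given flow in two opposite ways inside many small discs, and shows that the estimators separate the two results. We keep this idea; Lemma \ref{lem:perturb} below is a version of Buhovsky's perturbation. To compute the estimators he moves all the pieces of the perturbation into one disc. This must be done at a small Hofer cost, which is the content of his central lemma \cite[Lemma 2.1]{B}, a commutator construction going back to Sikorav \cite{Si}.

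Our observation is that the cost need not be small. The trivial bound on it does not grow when the perturbation is iterated, so it disappears on passing to high powers. Thus the central lemma can be dropped, and so can the subadditivity of the estimators. The device of passing to powers is known: it is the asymptotic form of Sikorav's trick, which Polterovich and Shelukhin \cite{PS} apply to Lagrangian packing. Finally, Baire's theorem takes the place of the induction in \cite{B}.

\subsection{The quotient $\FHomeo(S^2)/\Hameo(S^2)$}

Denote this quotient by $\cG$ and the projection onto it by $\pi$. It carries the pseudo-norm $\|\pi(\phi)\|_\cH=\inf\{\|\phi\varphi\|_\cH:\varphi\in\Hameo(S^2)\}$. The additive group $l^\infty/c_0$, of bounded real sequences modulo those tending to zero, carries the norm $\limsup_k|s_k|$. Our lemmas also give the second result announced in the abstract of \cite{B}, namely \cite[Theorem 1.8]{B}.

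\begin{theorem}\label{thm:flats}
There is a norm-preserving homomorphism $l^\infty/c_0\to\cG$.
\end{theorem}

The original proof uses twists accumulating at a pole, Sikorav's construction, and a Calabi property of the estimators that is established for the purpose. We instead let the twists accumulate on a Cantor set of positive area, and neither of the last two ingredients is needed. This argument occupies Section \ref{sec:flats} and plays no role in Theorem \ref{thm:main}.

\subsection{Notation and preliminary remarks}\label{sec:notation}

The flow $(\phi_K^t\phi_H^t)$ is generated by $K_t+H_t\circ(\phi_K^t)^{-1}$. We give $\Homeo(S^2)$ the complete metric $\max(d_{C^0}(\phi,\psi),d_{C^0}(\phi^{-1},\psi^{-1}))$, which induces the $C^0$ topology. Continuous paths in $\Homeo(S^2)$ then form a complete space for the uniform metric. We use three elementary facts.

\begin{enumerate}
\item[(a)] The metric $d_\cH$ is bi-invariant, and $d_\cH\leqslant d_\rH$ on $\Ham(S^2)$. Its closed balls are $C^0$-closed, by a diagonal argument.
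\item[(b)] $\Ham(S^2)$ is separable for $d_\rH$, hence for $d_\cH$. Indeed, the normalized Hamiltonians are separable for $\|\cdot\|$, and on them $H\mapsto\phi_H^1$ is $1$-Lipschitz.
\item[(c)] $\Ham(S^2)$ is $d_\cH$-dense in $\Hameo(S^2)$. Indeed, if $(H_k)$ defines $\varphi\in\Hameo(S^2)$, then $(\phi_{H_k}^1)$ is $d_\rH$-Cauchy, so $d_\cH(\varphi,\phi_{H_k}^1)\to0$ by (a).
\end{enumerate}

\section{Proofs}

Fix an integer $n\geqslant2$ and put $m=n^2$. Together with the longitude $\vartheta\in\R/\mathbb{Z}$, the function $z$ gives area-preserving coordinates away from the poles. The lines $\vartheta\in\frac1n\mathbb{Z}$ and $z\in\frac1n\mathbb{Z}$ cut the sphere into open squares $Q_1,\dots,Q_m$ of area $1/m$, which we call \emph{cells}. Their diameters tend to zero uniformly as $n\to\infty$.

Choose rational numbers $\frac1{m+1}<B<B'<A<\frac1m$, and set
\[
D=\{z\leqslant A\},\qquad L=\{z=B\},\qquad L'=\{z=B'\}.
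\]
Embed the disc $D$ symplectically in $Q_1$, and translate this embedding to the other cells. By Moser's theorem the embeddings extend to maps $\theta_j\in\Ham(S^2)$, with $\theta_j(D)\subset Q_j$. For homeomorphisms $g_1,\dots,g_m$ supported in $D$ we write
\[
\Theta(g_j)=\prod_{j=1}^m\theta_jg_j\theta_j^{-1}.
\]
The factors have disjoint supports, so $\Theta(g_j)\Theta(g_j')=\Theta(g_jg_j')$.

Let $\tau=c_{m,B}-c_{m,B'}$, extended to $\OHam(S^2)$. The Hofer bound and $C^0$-continuity give
\begin{equation}\label{eq:bound}
|\tau(\phi)|\leqslant2\|\phi\|_\cH .
\end{equation}
Since $B+C=\frac{1+(m-3)B}{m-1}>A$, and similarly for $B'$, the only circles of the two configurations that meet $D$ are $L$ and $L'$. So if $F\in C^\infty(S^2)$ is supported in $D$ and equals constants $b$ on $L$ and $b'$ on $L'$, Lagrangian control gives
\begin{equation}\label{eq:control}
\tau(\phi_F^1)=(b-b')/m .
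\end{equation}
The mean of $F$ cancels in the difference, so $F$ need not be normalized.

Finally, choose smooth functions $h,\chi$ of $z$, supported in $\{\frac1{m+1}<z<A\}$, with
\[
|h|\leqslant\chi\leqslant1,\qquad \int_{S^2}h\,\omega=0,\qquad h|_L=1,\qquad h|_{L'}=-1 .
\]
For example, take the difference and the sum of a narrow bump at $B$ and its translate at $B'$. Note that $\chi=1$ on $L\cup L'$, and that the flows of $h$ and $\chi$ commute.

Both theorems rest on the next two lemmas, which are proved in Sections \ref{sec:powers} and \ref{sec:perturb}.

\begin{lemma}\label{lem:powers}
Let $g_1,\dots,g_m\in\FHomeo(S^2)$ be supported in $D$ and commute pairwise, and let $g=g_1\cdots g_m$. Then
\[
\|\Theta(g_j)\|_\cH\geqslant\limsup_{p\to\infty}\frac{|\tau(g^p)|}{2p}.
\]
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $H$ be a smooth normalized Hamiltonian such that each $H_t$ oscillates by at most $\eps$ on each cell. Fix points $x_j\in Q_j$ and put $\lambda_j=\int_0^1H_t(x_j)\,dt$. Let $a:[0,1]\to\R$ be smooth with $|a(t)|\geqslant\|H_t\|$, and put $\alpha=\int_0^1a\,dt$. Then there is a smooth Hamiltonian flow $(\rho^t)$ preserving every cell, such that $\rho^1=\Theta(\phi_h^{\alpha}\phi_\chi^{-\lambda_j})$ and the length of $(\rho^t\phi_H^t)$ is at most
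\[
\int_0^1|a|\,dt+\eps+\frac{\|H\|}{m}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Let $X$ be the closure, in the space of paths, of the set of smooth Hamiltonian flows of length less than $E$. It is a complete metric space. It contains every smooth flow $(\phi_H^t)$ of length at most $E$ (consider $sH$ with $s\nearrow1$), so it consists exactly of the paths satisfying (1). For $\psi\in\Ham(S^2)$ and $0<r<E$, the set
\[
Z(\psi,r)=\{(\varphi^t)\in X:\ d_\cH(\varphi^1,\psi)\leqslant r\}
\]
is closed by (a). We claim that it has empty interior.

It suffices to approximate any smooth flow $(\phi_H^t)$ of length less than $E$ by elements of $X\setminus Z(\psi,r)$. Take $H$ normalized, and choose a smooth function $a(t)\geqslant\|H_t\|$ whose integral $R$ lies in $(r,E)$. Lemma \ref{lem:perturb}, applied to $a$ and to $-a$, gives two flows $(\rho_\pm^t\phi_H^t)$. As $n\to\infty$ the cells shrink, so both flows converge uniformly to $(\phi_H^t)$, and both eventually have length less than $E$.

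Their endpoints $\phi_\pm$ satisfy $\phi_+\phi_-^{-1}=\Theta(\phi_h^{2R})$. Apply Lemma \ref{lem:powers} with every $g_j$ equal to $\phi_h^{2R}$. Then $g^p=\phi_h^{2pmR}$, so $\tau(g^p)=4pR$ by \eqref{eq:control}, and therefore
\[
d_\cH(\phi_+,\phi_-)\geqslant2R>2r .
\]
By the triangle inequality, one of the two flows lies outside $Z(\psi,r)$. This proves the claim.

Now let $\psi$ run through a countable dense subset of $\Ham(S^2)$, as in (b), and let $r$ run through the rationals in $(0,E)$. By Baire's theorem, the paths lying in none of these sets $Z(\psi,r)$ form a dense $G_\delta$ subset of $X$. Each such path satisfies $d_\cH(\varphi^1,\psi)\geqslant E$ for all $\psi\in\Ham(S^2)$, which is (2). Density gives the last assertion of the theorem. \qed

\subsection{Proof of Lemma \ref{lem:powers}}\label{sec:powers}

We have $\Theta(g_j)^p=\prod_j\theta_jg_j^p\theta_j^{-1}$ and $g^p=\prod_jg_j^p$. The second product is obtained from the first by deleting the $2m$ letters $\theta_j^{\pm1}$. By bi-invariance, their distance is at most $M=2\sum_j\|\theta_j\|_\cH$, whatever the value of $p$. Hence, by \eqref{eq:bound},
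\[
\tfrac12|\tau(g^p)|\leqslant\|g^p\|_\cH\leqslant p\,\|\Theta(g_j)\|_\cH+M .
\]
Divide by $p$ and let $p\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:perturb}}\label{sec:perturb}

Put $h_j=h\circ\theta_j^{-1}$ and $\chi_j=\chi\circ\theta_j^{-1}$, and let $(\rho^t)$ be the flow of
\[
K_t=\sum_{j=1}^m\bigl(a(t)h_j-H_t(x_j)\chi_j\bigr).
\]
It preserves every cell. The functions $h_j,\chi_j$ all Poisson commute, so $\rho^1$ has the stated form.

The flow $(\rho^t\phi_H^t)$ is generated by $G_t=K_t+H_t\circ(\rho^t)^{-1}$. Outside the cells $G_t=H_t$. On $Q_j$ the term $H_t\circ(\rho^t)^{-1}$ is within $\eps$ of $H_t(x_j)$, so there
\[
|G_t|\leqslant|a(t)|\,|h_j|+(1-\chi_j)\,|H_t(x_j)|+\eps\leqslant|a(t)|+\eps .
\]
The mean of $G_t$ is $-\sum_jH_t(x_j)\int\chi\,\omega$. Since $\int\chi\,\omega\leqslant\frac1m-\frac1{m+1}<\frac1{m^2}$, normalizing $G$ changes it by at most $\|H\|/m$. \qed

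\subsection{Proof of Theorem \ref{thm:flats}}\label{sec:flats}

\paragraph{The construction.}
We use a sequence of grids, with $n_1=2$ and with $n_{k+1}$ a proper multiple of $n_k$. From now on a subscript $k$ indicates the objects attached to the grid $n_k$, which we call \emph{level} $k$. Let $D_k'=\{z<\frac1{m_k+1}\}$. The functions $h_k$ and $\chi_k$ vanish on this cap.

Mark all cells of level $1$. Mark a cell of level $k+1$ if it lies in $\theta_{k,j}(D_k')$ for some marked cell $Q_{k,j}$. Let $J_k$ index the marked cells of level $k$, let $\kappa_k=|J_k|/m_k$ be their total area, and put
\[
f_k=\sum_{j\in J_k}h_k\circ\theta_{k,j}^{-1}.
\]
The discs $\theta_{k,j}(D_k')$, $j\in J_k$, have total area $(1-\frac1{m_k+1})\kappa_k$. We can therefore choose $n_{k+1}$, inductively, so large that:
\begin{enumerate}
\item[(i)] $\kappa_{k+1}\geqslant(1-1/m_k)\kappa_k$;
\item[(ii)] on each cell of level $k+1$, the oscillations of $f_1,\dots,f_k$ add up to at most $1/k$.
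\end{enumerate}
Since $m_k\geqslant4^k$, condition (i) shows that $\kappa_k$ decreases to a limit $\kappa>0$.

The functions $f_k$ have mean zero, norm $1$, and pairwise disjoint supports. The flow of $f_k$ preserves every cell of level $k$. Hence for $s\in l^\infty$ the flows of
\[
F_k=s_1f_1+\dots+s_{k-1}f_{k-1}
\]
converge uniformly to a path of homeomorphisms. Call its endpoint $\Phi(s)$. As $\|F_k\|\leqslant\|s\|_\infty$, we obtain a homomorphism $\Phi:l^\infty\to\FHomeo(S^2)$. If $s\in c_0$, then the functions $F_k$ converge uniformly, so $\Phi(s)\in\Hameo(S^2)$. It remains to prove that
\begin{equation}\label{eq:goal}
\|\pi\Phi(s)\|_\cH=\kappa\limsup_{k\to\infty}|s_k| ,
\end{equation}
for then $[s]\mapsto\pi\Phi(s/\kappa)$ is the required homomorphism.

The translation between two marked cells of level $k$ respects the finer grids and the embedded discs, and hence also the markings. So for $i\geqslant k$ we can write $f_i=\sum_{j\in J_k}u_{k,i}\circ\theta_{k,j}^{-1}$, with $u_{k,i}$ supported in $D_k$ and independent of $j$. Here $u_{k,k}=h_k$, while $u_{k,i}$ is supported in $D_k'$ for $i>k$. Let $\Psi_k(s)$ be the limit, as $N\to\infty$, of the time-$1$ maps of $\sum_{i=k}^Ns_iu_{k,i}$. Then $\Psi_k:l^\infty\to\FHomeo(S^2)$ is a homomorphism. Its values are supported in $D_k$ and commute with the flows of $h_k$ and $\chi_k$. Setting $e_j=1$ for $j\in J_k$ and $e_j=0$ otherwise, we have
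\begin{equation}\label{eq:split}
\Phi(s)=\Theta_k\bigl(\Psi_k(e_js)\bigr)\,\phi_{F_k}^1 .
\end{equation}

\paragraph{The upper bound.}
The homomorphism $\pi$ kills $\phi_{F_k}^1$ and all the $\theta_{k,j}$. So \eqref{eq:split} gives
\[
\pi\Phi(s)=\pi\Psi_k(|J_k|s)=\pi\bigl(\Psi_k(\kappa_ks)^{m_k}\bigr)=\pi\,\Theta_k\bigl(\Psi_k(\kappa_ks)\bigr).
\]
The map $\Theta_k(\Psi_k(\kappa_ks))$ is the limit of the time-$1$ maps of the functions
\[
\kappa_k\sum_{j=1}^{m_k}\sum_{i=k}^Ns_i\,u_{k,i}\circ\theta_{k,j}^{-1},
\]
whose terms have mean zero and disjoint supports. Thus $\|\pi\Phi(s)\|_\cH\leqslant\kappa_k\sup_{i\geqslant k}|s_i|$. Letting $k\to\infty$ gives ``$\leqslant$'' in \eqref{eq:goal}.

\paragraph{The lower bound.}
By (c), and because $\pi\Phi(s)$ and $\pi\Phi(-s)$ have the same norm, it is enough to show that $\|\Phi(s)\psi\|_\cH\geqslant\kappa\limsup_ks_k$ for every $\psi\in\Ham(S^2)$. Write $\psi=\phi_G^1$ with $G$ normalized, and put $R=\|s\|_\infty+\|G\|$. The map $\phi_{F_k}^1\psi$ is generated by the normalized Hamiltonian
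\[
H^k_t=F_k+G_t\circ\phi_{F_k}^{-t},\qquad\|H^k\|\leqslant R .
\]
The oscillation of $H^k_t$ on the cells of level $k$ tends to zero uniformly as $k\to\infty$. For the first summand this follows from (ii). The second summands converge uniformly on $S^2\times[0,1]$, and so are equicontinuous.

Apply Lemma \ref{lem:perturb} at level $k$ to $H^k$, with $a\equiv-R$. It shows that
\[
\beta_k=\Theta_k\bigl(\phi_{h_k}^{-R}\phi_{\chi_k}^{-\lambda_j}\bigr)\,\phi_{F_k}^1\psi
\qquad\text{satisfies}\qquad\|\beta_k\|_\rH\leqslant R+o(1).
\]
By \eqref{eq:split}, $\Phi(s)\psi\beta_k^{-1}=\Theta_k(g_j)$, where the maps $g_j=\Psi_k(e_js)\,\phi_{h_k}^{R}\phi_{\chi_k}^{\lambda_j}$ commute pairwise. Put $g=\prod_jg_j$ and $\lambda=\sum_j\lambda_j$. Then $g^p$ is the limit of the time-$1$ maps of the functions
\[
p\Bigl(|J_k|\sum_{i=k}^Ns_iu_{k,i}+m_kR\,h_k+\lambda\chi_k\Bigr),
\]
which take the values $p\lambda\pm p(|J_k|s_k+m_kR)$ on $L_k$ and $L_k'$ respectively. By \eqref{eq:control} and $C^0$-continuity, $\tau_k(g^p)=2p(\kappa_ks_k+R)$. Lemma \ref{lem:powers} now yields
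\[
\kappa_ks_k+R\leqslant\|\Phi(s)\psi\beta_k^{-1}\|_\cH\leqslant\|\Phi(s)\psi\|_\cH+R+o(1).
\]
Cancel $R$ and let $k\to\infty$. This proves \eqref{eq:goal}. \qed

\subsection{Additional remarks}

The invariants of \cite{CHMSS} satisfy Lagrangian control for configurations of many small circles, and Buhovsky points out that they extend Theorem \ref{thm:main} to all closed surfaces. With them one could also bound $\|\Theta(\phi_h^t)\|_\cH$ from below directly, at the price of invoking Floer theory for general links. Lemma \ref{lem:powers} shows that on the sphere this stronger input is unnecessary. All that our proof of Theorem \ref{thm:main} takes from symplectic rigidity is the estimate $\|\phi_h^t\|_\cH\geqslant|t|/m$ for one twist in a polar cap, which is the combination of \eqref{eq:bound} and \eqref{eq:control}.

\end{document}
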